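\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Realizing extended Emery models with short-range interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In cuprates, the repulsion $U_{pd}$ between neighboring copper and oxygen orbitals is as large as their hybridization. Cold-atom proposals for the Emery model omit it, along with the oxygen--oxygen repulsion $U_{pp}$. Here we construct a static superlattice for six-component fermions that supplies both terms without dipolar forces. Three spin doublets occupy interleaved bichromatic lattices, so that neighboring orbitals overlap strongly while their tunneling is set separately. Five tunneling amplitudes and the charge-transfer energy can take arbitrary real values. The four interactions can take any values with $4U_{pp}\le U_p$ and $8U_{pd}^2\le U_d(U_p+4U_{pp})$. Starting from the continuum Hamiltonian with a weak short-range repulsion, we prove that the model is reproduced to any accuracy, uniformly in system size and down to zero temperature. We also prove that no spin-symmetric choice of orbitals reaches a larger region with a component-independent contact repulsion. Six components are needed to fill this region, and two components give no intersite repulsion at all. The price is state-dependent potentials and a lower energy scale.
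\end{abstract}

\maketitle

\section{Introduction}

Fermionic atoms in optical lattices have become quantitative simulators of the single-band Hubbard model~\cite{Gross,Xu25}. A natural next target is the copper-oxide plane with its oxygen orbitals retained, as described by Emery~\cite{Emery}.

Besides the on-site repulsions $U_d$ and $U_p$, first-principles versions of this model contain a Cu--O repulsion $U_{pd}$ close to the hybridization $t_{pd}$, and an O--O tunneling $t_{pp}\approx0.5\,t_{pd}$~\cite{Hybertsen}. The term $U_{pd}$ affects the charge-transfer physics~\cite{Hansmann}. Together with the O--O repulsion $U_{pp}$, it also governs loop-current and nematic instabilities~\cite{Fischer,Kumar}.

Two lattices for the Emery model have recently been proposed. McCabe \textit{et al.}~\cite{McCabe} use a bichromatic superlattice to tune $U_d/U_p$ and the charge-transfer energy at a nearly fixed band structure, with $t_{pp}\approx0.2\,t_{pd}$. They leave $U_{pd}$ as an extension for dipolar atoms or molecules. Lange \textit{et al.}~\cite{Lange} use a single-color lattice with projected barriers and obtain $t_{pp}\approx0.1\,t_{pd}$. Both realize on-site interactions only, and both justify the three-band description through numerical band structures and gap estimates.

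The work closest to ours in method is that of Schl\"omer \textit{et al.}~\cite{Schloemer}. They encode two nickelate orbitals in clock states, hybridize them with a structured light field, and obtain on-site interorbital interactions. We also borrow three older ideas: laser-assisted tunneling between interleaved lattices~\cite{Jaksch,Gerbier}, off-site interactions between overlapping orbitals of different internal states~\cite{Anisimovas,Baldelli}, and state-dependent superlattices~\cite{Yang}.

Here we combine these ingredients into an architecture for the extended Emery model in which all ten couplings are adjustable. We first describe the lattice and give its interactions in closed form. We then prove that the continuum gas reproduces the model, including its thermodynamics, with an error that does not grow with system size. Next, we show that the accessible interactions are exactly those that a projected contact repulsion allows. Finally, we give settings for cuprates and discuss the experimental cost.

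\section{Extended Emery Model}

Atoms represent holes on a Lieb lattice with Cu--Cu distance $a$. The target is
\begin{equation}\label{eq:HE}
\hat H_{\rm E}=-\sum_{i<j,\sigma}t_{ij}(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+{\rm h.c.})+\Delta_{pd}\sum_{j\in{\rm O}}\hat n_j+\sum_jU_{jj}\hat n_{j\uparrow}\hat n_{j\downarrow}+\sum_{i<j}U_{ij}\hat n_i\hat n_j .
\end{equation}
We have $U_{jj}=U_d$ on Cu and $U_{jj}=U_p$ on O. Adjacent Cu--O pairs carry $t_{pd}$ and $U_{pd}$, and adjacent O--O pairs carry $t_{pp}$ and $U_{pp}$. At distance $a$ we include $t_{dd}$ between Cu sites, $t'_{pp}$ between O sites across a Cu site, and $t''_{pp}$ between O sites across a plaquette. In the gauge of Ref.~\cite{McCabe}, cuprates have $t_{pd},t_{pp},t''_{pp}>0$ and $t'_{pp},t_{dd}<0$. We allow all signs.

Throughout, $U_d,U_p>0$ and $U_{pd},U_{pp}\ge0$. The region of interest is
\begin{equation}\label{eq:cone}
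4U_{pp}\le U_p,\qquad 8U_{pd}^2\le U_d\,(U_p+4U_{pp}).
\end{equation}
The couplings in Eq.~\eqref{eq:HE} are dimensionless, and the simulator produces $\E\hat H_{\rm E}$ for some energy unit $\E$.

\section{Optical Lattice Implementation}\label{sec:impl}

We measure lengths in $a/2\pi$ and energies in $E_R=h^2/2ma^2$. The plane is a torus of $L\times L$ cells, with $L\ge4$ even. Each atom carries a spin $\sigma$ and a flavor $\alpha\in\{d,p_x,p_y\}$.

The building blocks are three one-dimensional potentials,
\begin{equation}
W_A(\theta)=\lambda_A^2\big(\cos\theta-\delta_A/\sqrt{\lambda_A}\big)^2,\qquad A\in\{d,\parallel,\perp\},\quad\delta_A>0 .
\end{equation}
Each is the sum of a lattice of period $a/2$ and a lattice of period $a$. It forms double wells centered at $\theta\in2\pi\mathbb Z$, separated by higher barriers. The three flavors see
\begin{align}\label{eq:V}
V_d&=W_d(x)+W_d(y)+Z_d(z),\nonumber\\
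V_{p_x}&=W_\parallel(x-\pi)+W_\perp(y)+Z_p(z),\\
V_{p_y}&=W_\perp(x)+W_\parallel(y-\pi)+Z_p(-z).\nonumber
\end{align}
The transverse traps $Z_{d,p}$ are smooth and quadratic at infinity, and $Z_d$ is even. Their ground states are $\zeta_d$ and $\zeta_p$. Let $h_0=-\nabla^2+V_\alpha$, with the ground energy of each flavor subtracted.

Spin-conserving Raman beams couple the flavors. In the rotating frame they add the static term
\begin{equation}
h_1=\sum_\alpha\epsilon_\alpha|\alpha\rangle\langle\alpha|-\sum_{\alpha\ne\beta}\Omega_{\alpha\beta}\,f_\alpha(x,y)f_\beta(x,y)\,|\alpha\rangle\langle\beta| .
\end{equation}
The standing-wave factors $f_\alpha$ fix the signs of the tunnelings (Appendix~\ref{app:couplings}).

All components repel through the same pair potential $v(\mathbf r)=gb^{-3}v_1(\mathbf r/b)$. Here $v_1\ge0$ is bounded, radial and supported in the unit ball, with $\int v_1=1$. Writing $\hat I$ for this interaction and $[X]$ for the second quantization of a one-body operator $X$, the continuum Hamiltonian is
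\begin{equation}
\hat H=[h_0+h_1]+\hat I .
\end{equation}

The geometry explains why the scheme works. Each orbital has four lobes, which occupy a $2\times2$ block of wells of the short lattice. Every well is shared by one Cu, one $p_x$ and one $p_y$ orbital. Adjacent Cu and O orbitals therefore share two wells, adjacent O orbitals share one, and orbitals of equal flavor share none. Collisions conserve flavor, so a shared well gives a pure density--density repulsion, without exchange or density-assisted tunneling.

The couplings have separate controls. The amplitudes $\Omega_{\alpha\beta}$ set $t_{pd}$ and $t_{pp}$, and the detunings $\epsilon_\alpha$ set $\Delta_{pd}$. The depths $\lambda_d,\lambda_\parallel,\lambda_\perp$ set $|t_{dd}|,|t'_{pp}|,|t''_{pp}|$. The long lattice pulls each lobe toward its own site by $\delta_A$ oscillator lengths, which tunes the overlaps.

To take a controlled limit, we introduce a depth parameter $\lambda$ and put
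\begin{equation}\label{eq:scaling}
\E=e^{-2\lambda},\qquad g=8\pi\gamma\E/\lambda,\qquad b=1/\lambda ,
\end{equation}
with $\gamma>0$ fixed. All three depths are then $\lambda_A=\lambda+O(\sqrt\lambda)$. As $\lambda\to\infty$, the interactions tend to
\begin{align}\label{eq:U}
U_d&=\gamma\int\zeta_d^4,&
U_{pd}&=\frac\gamma2\,e^{-[(\delta_d+\delta_\parallel)^2+(\delta_d-\delta_\perp)^2]/2}\int\zeta_d^2\zeta_p^2,\nonumber\\
U_p&=\gamma\int\zeta_p^4,&
U_{pp}&=\frac\gamma4\,e^{-(\delta_\parallel+\delta_\perp)^2}\int\zeta_p^2(z)\,\zeta_p^2(-z)\,dz .
\end{align}
The intersite terms thus remain comparable to the on-site terms however deep the lattice is.

\section{Accuracy at finite $T$}

Let $P$ project onto the lowest band of each flavor, and let $Q=1-P$. We set $\hat N_P=[P]$ and $\hat N_Q=[Q]$, and write $\hat H_{\rm E}$ in the Wannier modes of $P$. The pressure of a Hamiltonian $\hat K$ is
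\[
\mathcal P_L(\hat K)=TL^{-2}\ln\Tr e^{-(\hat K-\mu\hat N)/T}.
\]
For $\hat H_{\rm E}$ the trace runs over the lattice Fock space. For $\hat H$ it runs over the full continuum Fock space.

\medskip
\textbf{Theorem 1.} \textit{Let the interactions satisfy Eq.~\eqref{eq:cone}, and let the five tunnelings and $\Delta_{pd}$ be any real numbers. For every $\varepsilon,M>0$, the parameters of Sec.~\ref{sec:impl} can be chosen independently of $L$ so that:}

\textit{(i) $|\langle\hat H/\E-\hat H_{\rm E}\rangle|\le\varepsilon\langle\hat N\rangle$ in every state with $\hat N_Q=0$.}

\textit{(ii) $\hat H/\E\ge\hat H_{\rm E}-\varepsilon\hat N_P+\hat N_Q/\varepsilon$ on the full Fock space.}

\textit{(iii) For $|\mu|\le M$ and $0<T\le M$, we have $|\mathcal P_L(\hat H/\E)-\mathcal P_L(\hat H_{\rm E})|\le\varepsilon$, and the Gibbs state obeys $\langle\hat N_Q\rangle\le\varepsilon L^2$.}
\medskip

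Appendices~\ref{app:1D}--\ref{app:fill} contain the proof. They also give a rate. If the model is calibrated with the finite-depth integrals of Appendix~\ref{app:couplings}, the error is at most
\begin{equation}\label{eq:nu}
\nu=\lambda^Ce^{-\pi\delta\sqrt\lambda},\qquad\delta=\min_A\delta_A ,
\end{equation}
for large $\lambda$. Here and below, $C$ and $c$ denote positive constants that do not depend on $\lambda$ or $L$ and may change between formulas.

The bounds survive when the same finite-range, number-conserving lattice operator is added to both Hamiltonians. The pressure is convex in the strength of such a term. Hence orbital occupations and spin, charge and pair correlations also converge, wherever the limiting pressure is differentiable in that strength.

\section{Limits of contact interactions}\label{sec:limits}

We now ask whether another lattice could do better. Consider any gas with internal space $\mathbb C^K\otimes\mathbb C^2$ and a component-independent repulsion $g\,\delta(\mathbf r)$. Encode site $j$ and spin $\sigma$ in $w_j\otimes|\sigma\rangle$, where the $w_j:\mathbb R^3\to\mathbb C^K$ are arbitrary bounded orthonormal orbitals. We call $U_{ij}$ \textit{attainable} if, along some sequence of such encodings, the interaction energy of every doublon and every two-site singlet and triplet tends to its value in Eq.~\eqref{eq:HE}.

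\medskip
\textbf{Theorem 2.} \textit{Interactions attainable with $2K$ components satisfy Eq.~\eqref{eq:cone} and}
\begin{equation}\label{eq:K}
4U_{pp}\le(K-1)U_p,\qquad 8U_{pd}^2\le(K-1)\,U_d\,\big[(K-1)U_p-4U_{pp}\big].
\end{equation}
\textit{For $K\ge3$, the attainable interactions are exactly those of Eq.~\eqref{eq:cone}.}
\medskip

\textit{Proof.---}Absorb the energy unit into $g$, and define
\[
D_{ij}=g\int|w_i|^2|w_j|^2,\qquad X_{ij}=g\int|w_i^\dagger w_j|^2 .
\]
A doublon has energy $D_{jj}=X_{jj}$. A singlet and a triplet on sites $i\ne j$ have energies $D_{ij}+X_{ij}$ and $D_{ij}-X_{ij}$. Attainability therefore means that $D\to U$ and $X\to\operatorname{diag}U$ entry by entry.

For real, finitely supported $a_j$, form the Hermitian $K\times K$ matrix $B(\mathbf r)=\sum_ja_jw_jw_j^\dagger$. Integrating $0\le(\Tr B)^2\le K\Tr B^2$ gives $0\le a^TDa\le K\,a^TXa$. In the limit, $0\le U\le K\operatorname{diag}U$ as quadratic forms. Taking $a_j$ constant on each sublattice of a large square yields
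\begin{equation}
0\le\begin{pmatrix}U_d&2U_{pd}&2U_{pd}\\2U_{pd}&U_p&4U_{pp}\\2U_{pd}&4U_{pp}&U_p\end{pmatrix}\le K\operatorname{diag}(U_d,U_p,U_p).
\end{equation}
We split this into the sectors even and odd under $p_x\leftrightarrow p_y$. The left inequality then gives Eq.~\eqref{eq:cone}, and the right one gives Eq.~\eqref{eq:K}.

For the converse, Appendices~\ref{app:couplings} and~\ref{app:fill} apply unchanged to $v=g\,\delta(\mathbf r)$. They reach every point of Eq.~\eqref{eq:cone} with $K=3$. $\square$

\medskip
For $K=1$, Eq.~\eqref{eq:K} forces $U_{pd}=U_{pp}=0$. No reshaping of the potentials in Refs.~\cite{McCabe,Lange} can therefore supply these terms. The reason is that a fully polarized gas does not feel a contact interaction. For $K=2$ one needs $8U_{pd}^2\le U_d(U_p-4U_{pp})$, which excludes part of the region. Six components are thus the minimum that fills it, and further components add nothing.

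Theorem~2 concerns projected interactions. It does not cover mediated interactions, spin-textured orbitals or component-dependent scattering lengths.

\section{Cuprate parameters}

Harmonic transverse traps suffice for typical cuprate values. With oscillator lengths $\ell_d$ and $\ell_p$, Eq.~\eqref{eq:U} becomes
\begin{equation}
\frac{U_p}{U_d}=\frac{\ell_d}{\ell_p}\equiv r,\qquad
\frac{U_{pd}}{U_p}=\frac{e^{-[(\delta_d+\delta_\parallel)^2+(\delta_d-\delta_\perp)^2]/2}}{\sqrt{2(1+r^2)}},\qquad
\frac{U_{pp}}{U_p}=\frac{e^{-(\delta_\parallel+\delta_\perp)^2}}4 .
\end{equation}

For La$_2$CuO$_4$, Ref.~\cite{Hybertsen} gives $(U_d,U_p,U_{pd})=(10.5,4,1.2)\,$eV. These values follow from $r=0.381$ and $\delta_d=\delta_\parallel=\delta_\perp/3=0.444$. A residual $U_{pp}=0.04\,$eV remains, which the traps of Appendix~\ref{app:fill} remove.

Parameter set A of Ref.~\cite{Xu26} has $(U_d,U_p,U_{pd},U_{pp})=(8,3,1,0.75)\,t_{pd}$. It lies on the boundary $4U_{pp}=U_p$, so by Eq.~\eqref{eq:K} it cannot be attained with four components. Our lattice approaches it for $r=3/8$, $\delta_d=0.83$ and $\delta_\parallel,\delta_\perp\to0$. In both examples, $t_{pp}/t_{pd}=0.5$ is set by the Raman amplitudes alone.

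\textit{Finite depth.---}The following estimate illustrates the scales and is not used in the proofs. Take all three $W_A$ equal to $5\cos2\theta-5\cos\theta$ up to a constant, so that both lattices are $10E_R$ deep. The Fourier coefficients of a Bloch wave obey
\[
[(n+q/2\pi)^2-E]\,c_n=\tfrac52\,(c_{n-1}+c_{n+1}-c_{n-2}-c_{n+2}).
\]
We solved this recurrence by hand, dropping $|n|>8$. The lowest band runs from $-3.0562$ to $-3.0543$, and the next begins at $-2.74$. The ground state $\Phi$ has $c_{-n}=c_n$ and
\[
c_0,\dots,c_5\approx1,\ 0.316,\ -0.295,\ -0.124,\ 0.024,\ 0.013 ,
\]
which gives $\int_0^\pi\Phi^2(\theta)\Phi^2(\theta+\pi)\,d\theta\big/\int_{-\pi}^\pi\Phi^4\approx0.24$.

Choose $U_d=2U_p=7t_{pd}$ and $|t_{dd}|=|t'_{pp}|=0.1t_{pd}$, as in Ref.~\cite{McCabe}. Then $|t''_{pp}|=0.1t_{pd}$, $U_{pd}\approx1.1t_{pd}$ and $U_{pp}\approx0.2t_{pd}$, while $U_d$ is a tenth of the in-plane gap. The absolute scale is $t_{pd}\approx0.005E_R$, about thirty times lower than in Ref.~\cite{McCabe}.

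\textit{Atoms.---}Ground-state nuclear spin levels of $^{87}$Sr or $^{173}$Yb have the required component-independent collisions~\cite{Gorshkov}. Scalar and tensor light shifts~\cite{Burba} give only two independent potentials for the doublets $\pm m_F$. A third requires resolving the sublevels on a narrow line, as proposed in Ref.~\cite{Daley}. We take the potentials of Eq.~\eqref{eq:V} as given and have not analyzed the accompanying photon scattering or loss.

\section{Outlook and Conclusions}

We have shown that a static lattice and a short-range repulsion suffice to realize the Emery model with intersite interactions and freely chosen tunnelings. The region of Eq.~\eqref{eq:cone} is the largest that a projected, spin-symmetric contact repulsion permits. The passage from the continuum to the lattice model is controlled at any filling and system size.

Three limitations remain. First, Theorem~1 uses a weak bounded pair potential, so applying it to real atoms relies on the usual replacement of a potential by its scattering length. Second, accuracy costs energy scale, as Eqs.~\eqref{eq:scaling} and~\eqref{eq:nu} show. Third, we do not generate tunnelings beyond the five in Eq.~\eqref{eq:HE}, which may matter for quantitative phase diagrams~\cite{Jacob}. Sharper barriers and additional flavors are natural ways to address the last two points.

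\appendix

\section{Optical lattice calculations}\label{app:1D}

In this appendix we drop the label $A$, so $W=\lambda^2(\cos\theta-\eta)^2$ with $\eta=\delta/\sqrt\lambda$. Band widths of deep lattices are a classical subject~\cite{Harrell,Simon}. We give direct proofs because our two barriers become nearly equal as $\lambda\to\infty$.

Let $\Phi>0$ be the even periodic ground state of $-\partial_\theta^2+W$, normalized on $[-\pi,\pi]$, with energy $E_0$. Define
\begin{equation}
\frac1\tau=\int_0^{2\pi}\Phi^{-2},\qquad\frac1G=\int_0^\pi d\theta\,\Phi^2(\theta)\int_0^\theta\Phi^{-2},\qquad\kappa=\frac\tau G .
\end{equation}

\textit{Lowest band.---}Suppose $\kappa\le1/64$, and measure energies from $E_0$. We claim that all higher bands lie above $G$. We also claim that the lowest band $E(q)$ and its cell-normalized Bloch functions $\psi_q$ obey
\begin{equation}\label{eq:band}
|E(q)-2\tau(1-\cos q)|\le C\tau\sqrt\kappa,\qquad\|\psi_q-\Phi\|_{L^2(-\pi,\pi)}\le C\sqrt\kappa,\qquad|\psi_q|\le C\Phi .
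\end{equation}

Write a Bloch wave as $f\Phi$, with $f(\theta+2\pi)=e^{iq}f(\theta)$. On one cell, its squared norm is $\|f\|^2=\int\Phi^2|f|^2$ and its energy is $\mathcal D(f)=\int\Phi^2|f'|^2$. The Cauchy--Schwarz inequality, applied to $f(\theta)-f(0)=\int_0^\theta f'$, gives
\begin{equation}\label{eq:CS}
\|f-f(0)\|^2\le\mathcal D(f)/G,\qquad|f(\theta)-f(0)|^2\le\mathcal D(f)/\tau\quad(|\theta|\le2\pi).
\end{equation}
On the codimension-one space $f(0)=0$, the first bound reads $\mathcal D(f)\ge G\|f\|^2$. The min-max principle then places the higher bands above $G$.

At $\theta=2\pi$, the second bound reads $\mathcal D(f)\ge e(q)|f(0)|^2$, where $e(q)=2\tau(1-\cos q)$. Equality holds if $f'\propto\Phi^{-2}$ on $(0,2\pi)$. This trial function, with $f(0)=1$, has norm at least $1-2\sqrt\kappa$. Hence $E(q)\le e(q)/(1-2\sqrt\kappa)^2<8\tau$.

Now let $f$ be the normalized minimizer, with $f(0)\ge0$. By Eq.~\eqref{eq:CS}, both $\|f-f(0)\|$ and $|f(0)-1|$ are at most $\sqrt{8\kappa}$, and $|f-f(0)|^2\le8$ on the cell. In particular $E(q)\ge e(q)(1-\sqrt{8\kappa})^2$. This proves Eq.~\eqref{eq:band}.

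\textit{Lobes.---}On $[0,\pi]$ the potential vanishes at $\theta_0=\arccos\eta=\pi/2-\eta+O(\eta^3)$. In the variable $\xi=\sqrt\lambda(\theta-\theta_0)$, the function $W/\lambda$ tends to $\xi^2$ locally uniformly and is at least $c\xi^2$. A Gaussian trial state gives $\limsup E_0/\lambda\le1$.

The rescaled ground states therefore have bounded kinetic energy and bounded $\langle\xi^2\rangle$, so they are precompact in $L^2$ and in the supremum norm. Every limit is nonnegative and minimizes the harmonic oscillator energy. Thus, in both norms,
\begin{equation}\label{eq:gauss}
\lambda^{-1/4}\,\Phi(\theta_0+\xi/\sqrt\lambda)\to2^{-1/2}\pi^{-1/4}e^{-\xi^2/2}.
\end{equation}

\textit{Barriers.---}Put $k=\sqrt W$ and $R=-\Phi'/\Phi$, so that $R'=R^2-k^2+E_0$ and $R(\pi)=0$. Choose $\theta_1=\theta_0+C/\sqrt\lambda$ such that $k^2\ge2\lambda\ge E_0$ on $[\theta_1,\pi]$.

On this interval $\Phi$ is convex, so $R\ge0$. Also $R\le2\lambda$, since otherwise $R$ would keep increasing up to $\theta=\pi$. The equation for $R$ can be rewritten as
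\[
R-k=\frac{d}{d\theta}\ln(R+k)-\frac{k'+E_0}{R+k}.
\]
Here $\sqrt\lambda\le R+k\le4\lambda$, and the last term is at most $C/(\theta-\theta_0)$ in modulus. Hence $\int_{\theta_1}^\theta(R-k)=O(\ln\lambda)$. The same argument applies to the left of $\theta_0$. Together with Eq.~\eqref{eq:gauss}, this gives
\begin{equation}\label{eq:wkb}
\ln\Phi(\theta)=-\Big|\int_{\theta_0}^\theta k\Big|+O(\ln\lambda)\qquad\text{uniformly on }[0,\pi].
\end{equation}

The inner and outer barrier actions are
\[
S_{\rm in}=2\int_0^{\theta_0}k=2\lambda(\sin\theta_0-\eta\theta_0),\qquad S_{\rm out}=2\int_{\theta_0}^\pi k=S_{\rm in}+2\pi\delta\sqrt\lambda .
\]
Equation~\eqref{eq:wkb} gives $\tau=\lambda^{O(1)}e^{-S_{\rm out}}$. It also gives $\Phi^2(\theta)/\Phi^2(\theta')\le\lambda^Ce^{S_{\rm in}}$ for $0\le\theta'\le\theta\le\pi$, and so $1/G\le\lambda^Ce^{S_{\rm in}}$. We conclude that
\begin{equation}\label{eq:kappa}
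\ln\tau=-2\lambda+O(\sqrt\lambda),\qquad\kappa\le\lambda^Ce^{-2\pi\delta\sqrt\lambda}.
\end{equation}

\section{Sign pattern and Emery couplings}\label{app:couplings}

Fix $\delta_A$, $Z_{d,p}$ and $\gamma$, and use the scaling of Eq.~\eqref{eq:scaling}. Write $(t_d,t_\parallel,t_\perp)=(t_{dd},t'_{pp},t''_{pp})$. By Eq.~\eqref{eq:kappa} and continuity, we can choose $\lambda_A=\lambda+O(\sqrt\lambda)$ so that
\[
\tau_A=\E\max(|t_A|,1/\lambda).
\]
From now on, $G$ denotes the smallest of the three $G_A$ and the two transverse gaps. Then $h_0\ge G$ on the range of $Q$. For a suitable $C$ in Eq.~\eqref{eq:nu}, we have $\sqrt{\kappa_A}\le\nu$ and $\E/G\le\nu^2$.

\textit{Orbitals.---}Let $f_A(\theta)=1$ if $t_A\ge0$, and $f_A(\theta)=\cos(\theta/2)$ if $t_A<0$. Following the pattern of Eq.~\eqref{eq:V}, the flavor factors are $f_d(x)f_d(y)$ for Cu, $f_\parallel(x-\pi)f_\perp(y)$ for $p_x$, and $f_\perp(x)f_\parallel(y-\pi)$ for $p_y$. Each has a constant sign on the square of side $2\pi$ centered on a site of its flavor.

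Let $\phi_j$ be the product of ground states $\Phi\Phi\zeta$ of that flavor, restricted to the square around site $j$ and multiplied by this sign. The $\phi_j$ are orthonormal. Let $w_j$ be the Wannier functions built from the $\psi_q$, multiplied by the same signs.

Both families define isometries from the lattice into the continuum, which we call $J_0$ and $J$. Different quasimomenta are orthogonal, so Eqs.~\eqref{eq:band} and~\eqref{eq:gauss} give
\begin{equation}\label{eq:J}
\|J-J_0\|\le C\nu,\qquad\rho\equiv\sup_{\mathbf r}\sum_{j,\sigma}\big(|w_j|^2+|\phi_j|^2\big)\le C\lambda .
\end{equation}
We set $u=g\rho$, so that $u\le C\E$.

\textit{Tunneling.---}By Eq.~\eqref{eq:band}, $J^\dagger h_0J$ is, within $C\E\nu$ in norm, nearest-neighbor tunneling $\pm\tau_A$ on each sublattice plus a constant for each flavor. The alternating orbital signs make the amplitude negative exactly when $t_A<0$. Choosing $\epsilon_d=-4\tau_d$ and $\epsilon_{p_x}=\epsilon_{p_y}=\E\Delta_{pd}-2\tau_\parallel-2\tau_\perp$ gives the required offsets.

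The operator $J_0^\dagger h_1J_0$ connects only sites whose squares overlap, namely adjacent Cu--O and O--O pairs. The matrix element is $-\Omega_{\alpha\beta}F_{\alpha\beta}$, with
\[
F_{\alpha\beta}=\int|f_\alpha f_\beta\,\phi_i\phi_j| .
\]
By symmetry it is the same on all equivalent bonds. It has a positive limit by Eq.~\eqref{eq:gauss}, because no $f_\alpha$ vanishes at the wells. We set $\Omega_{\alpha\beta}F_{\alpha\beta}=\E t_{pd}$ or $\E t_{pp}$. Then $\|h_1\|\le C\E$, and replacing $J_0$ by $J$ costs at most $C\E\nu$.

\textit{Interactions.---}Let $s$ denote a position together with a component. Let $\hat\psi_P(s)$ and $\hat\psi_0(s)$ be the field operators formed from the same $\hat c_{j\sigma}$ with orbitals $w_j$ and $\phi_j$. Let $\hat I_P$ and $\hat I_0$ be the corresponding interactions, for example
\[
\langle\hat I_P\rangle=\tfrac12\iint v\,\|\hat\psi_P(s')\hat\psi_P(s)\Psi\|^2 .
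\]
Both fields obey $\int ds'\,v\,\|\hat\psi(s')\|^2\le u$. In the norm $(\iint v\|\cdot\|^2)^{1/2}$, each of the two pair amplitudes is therefore at most $(u\langle\hat N\rangle)^{1/2}$. Replacing one field at a time bounds their difference by $2\|J-J_0\|(u\langle\hat N\rangle)^{1/2}$. Hence
\begin{equation}
|\langle\hat I_P-\hat I_0\rangle|\le2u\|J-J_0\|\langle\hat N\rangle\le C\E\nu\langle\hat N\rangle .
\end{equation}

The $\phi_j$ of one flavor have disjoint supports, so the density of $\hat\psi_0$ is exactly $\sum_j\phi_j^2\,\hat n_j$. Thus $\hat I_0$ has exactly the form in Eq.~\eqref{eq:HE}, with
\begin{equation}\label{eq:Uij}
\E U_{ij}=\iint v(\mathbf r-\mathbf r')\,\phi_i^2(\mathbf r)\,\phi_j^2(\mathbf r') .
\end{equation}
Squares that merely touch contribute only within a distance $b$ of their edges. By Eq.~\eqref{eq:wkb}, those terms are $O(\E\nu)$.

Let $\hat H_P$ be $\hat H$ with every field replaced by $\hat\psi_P$. Collecting the errors, we have
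\begin{equation}\label{eq:HP}
-C\nu\hat N_P\le\hat H_P/\E-\hat H_{\rm E}\le C\nu\hat N_P ,
\end{equation}
where $\hat H_{\rm E}$ has the finite-depth couplings just defined.

It remains to take the limit of Eq.~\eqref{eq:Uij}. Since $b\sqrt\lambda\to0$, $v$ acts as $g\,\delta(\mathbf r)$ on the Gaussians of Eq.~\eqref{eq:gauss}. Each lobe has weight $1/4$. Two lobes displaced by $\mathbf d/\sqrt\lambda$ have in-plane density overlap $(\lambda/32\pi)\,e^{-|\mathbf d|^2/2}\,[1+o(1)]$. There are three cases:
\begin{itemize}
\item An orbital overlaps itself in four wells, with $\mathbf d=0$.
\item Cu and O overlap in two wells, with $|\mathbf d|^2=(\delta_d+\delta_\parallel)^2+(\delta_d-\delta_\perp)^2$.
\item Two O orbitals overlap in one well, with $|\mathbf d|^2=2(\delta_\parallel+\delta_\perp)^2$.
\end{itemize}
Multiplying by $g/\E$ and by the transverse overlap gives Eq.~\eqref{eq:U}.

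\section{Higher bands}\label{app:Q}

\textit{Operator bound.---}Split $\hat\psi=\hat\psi_P+\hat\psi_Q$. In $\hat I$, expand $\hat\psi(s')\hat\psi(s)$ around $\hat\psi_P(s')\hat\psi_P(s)$. Since $v\ge0$, dropping the square of the remainder gives
\begin{equation}
\hat I\ge\hat I_P+\Big\{\int ds\,\hat\psi_P^\dagger(s)\big(\hat A_s+\tfrac12\hat B_s\big)\hat\psi_Q(s)+{\rm h.c.}\Big\}.
\end{equation}
Here $v_s$ is $v$ centered at the position of $s$, and $\hat A_s=[Pv_sP]$, $\hat B_s=[Pv_sQ]$.

Pauli exclusion gives $0\le\hat A_s\le\Tr(Pv_s)\le u$. With $\hat C_s=[Qv_sQ]$, the Cauchy--Schwarz inequality applied to $\hat B_s=\int v_s\hat\psi_P^\dagger\hat\psi_Q$ gives $\hat B_s^\dagger\hat B_s\le u\hat C_s$. Moreover,
\[
\hat B_s\hat B_s^\dagger-\hat B_s^\dagger\hat B_s=[Pv_sQv_sP]-[Qv_sPv_sQ]\le\Tr(Pv_s^2)\le u\|v\|_\infty .
\]
Write $N_{P,Q}$ for expectation values in a state $\Psi$. Since $\hat C_s$ commutes with $\hat\psi_P$, we obtain
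\[
\int ds\,\|\hat B_s^\dagger\hat\psi_P(s)\Psi\|^2\le u^2N_Q+u\|v\|_\infty N_P .
\]
A second use of Cauchy--Schwarz bounds the modulus of the term in braces by
\[
\big(2u+\sqrt{u\|v\|_\infty}\big)\sqrt{N_PN_Q}+uN_Q .
\]
Similarly, the parts of $[h_1]$ that involve $Q$ are bounded by $\|h_1\|\,(2\sqrt{N_PN_Q}+N_Q)$.

Put $\Lambda=2u+\sqrt{u\|v\|_\infty}+2\|h_1\|$. Since $\|v\|_\infty\le C\lambda^2\E$, we have $\Lambda\le C\lambda\E$, which is below $G/2$ for large $\lambda$. The errors sum to at most
\[
\Lambda\sqrt{N_PN_Q}+\tfrac12\Lambda N_Q\le\frac{\Lambda^2}GN_P+\frac G2N_Q .
\]
Now $h_0$ commutes with $P$, $[Qh_0Q]\ge G\hat N_Q$, and $\Lambda^2/G\le C\E\nu$. With Eq.~\eqref{eq:HP}, this gives
\begin{equation}\label{eq:lower}
\hat H\ge\E\,(\hat H_{\rm E}-C\nu\hat N_P)+\tfrac12[Qh_0Q].
\end{equation}

\textit{Pressure.---}Absorb $-\mu\E$ into $h_1$; the constants above are uniform for $|\mu|\le M$. Restricting the trace to $\hat N_Q=0$ and using Eq.~\eqref{eq:HP} with $\hat N_P\le6L^2$ gives
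\[
\mathcal P_L(\hat H/\E)\ge\mathcal P_L(\hat H_{\rm E})-C\nu .
\]
For the opposite direction, subtract $G\hat N_Q/4$ from both sides of Eq.~\eqref{eq:lower}. The $P$ and $Q$ modes then factorize, and $\ln(1+x)\le x$ yields
\begin{equation}\label{eq:press}
\mathcal P_L(\hat H/\E)\le\mathcal P_L\big((\hat H-\tfrac14G\hat N_Q)/\E\big)\le\mathcal P_L(\hat H_{\rm E})+C\nu+TL^{-2}\Tr\big(Qe^{-h_0/4\E T}\big).
\end{equation}
From $h_0\ge-\nabla^2+cz^2-C\lambda$ we get $\Tr e^{-h_0/\lambda}\le CL^2\lambda^2$. Because $h_0\ge G$ on the range of $Q$, the last term of Eq.~\eqref{eq:press} is at most $C\lambda^2e^{-G/4\E M}\le C\nu$. The two pressures thus agree within $C\nu$.

By convexity, the first two pressures in Eq.~\eqref{eq:press} differ by at least $G\langle\hat N_Q\rangle/(4\E L^2)$. Hence $\langle\hat N_Q\rangle\le C\nu L^2$.

\section{Filling the interaction region}\label{app:fill}

Let $\chi=2U_{pd}/\sqrt{U_dU_p}$ and $\chi'=4U_{pp}/U_p$. Equation~\eqref{eq:cone} states that $\chi'\le1$ and $2\chi^2\le1+\chi'$. We need nonnegative densities with prescribed overlaps, which is a case of the nonnegative factorization of small positive semidefinite matrices~\cite{Maxfield}. It can be done explicitly.

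Choose four smooth, nonnegative, $L^2$-normalized functions $e_1,\dots,e_4$ of $z$ with disjoint compact supports. Take $e_1$ and $e_4$ even, and $e_3(z)=e_2(-z)$. Define
\begin{align}
n_p(z)&=\sqrt{U_p}\,\big(\sqrt{\chi'}\,e_1+\sqrt{1-\chi'}\,e_2\big),\\
n_d(z)&=\sqrt{U_d}\,\Big[\frac{\chi}{1+\chi'}\,\frac{n_p(z)+n_p(-z)}{\sqrt{U_p}}+\sqrt{1-\frac{2\chi^2}{1+\chi'}}\;e_4\Big].
\end{align}
Then
\[
\int n_d^2=U_d,\qquad\int n_p^2=U_p,\qquad\int n_dn_p=2U_{pd},\qquad\int n_p(z)n_p(-z)\,dz=4U_{pp}.
\]

Add to each function a centered Gaussian of positive mass, so that both have the same integral $m_0$. If the Gaussians are wide enough, the four overlaps change arbitrarily little. Set $\zeta_{d,p}=\sqrt{n_{d,p}/m_0}$, $\gamma=m_0^2$ and $Z_{d,p}=\zeta''_{d,p}/\zeta_{d,p}$. These traps are smooth and quadratic at infinity. The positive functions $\zeta_{d,p}$ are their ground states. For small $\delta_A>0$, Eq.~\eqref{eq:U} is then as close to the target as we wish.

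To finish, fix these choices and take $\lambda$ large, so that all ten finite-depth couplings are close to their targets. Changing each coupling by at most $\varepsilon'$ changes $\hat H_{\rm E}$ by at most $C\varepsilon'\hat N_P$. Parts (i) and (ii) of Theorem~1 then follow from Eqs.~\eqref{eq:HP} and~\eqref{eq:lower}, since $G/\E\to\infty$. Part (iii) follows from the pressure bounds of Appendix~\ref{app:Q}. $\square$

\end{document}
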